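# Rigid Unit-Distance Graphs of Arbitrarily Large Girth and the Beckman–Quarles Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge2$ and $g\ge3$. We prove that: (1) $\mathbb R^n$ contains a finite, bipartite, infinitesimally rigid unit-distance graph of girth greater than $g$, which solves a problem of Solymosi and White, whose planar examples reach girth 12, (2) every finite set $S\subseteq\mathbb R^n$ with algebraic distances lies in an infinitesimally rigid unit-distance graph of girth greater than $g$ such that each map of the graph into $\mathbb R^n$ keeping the edges of length 1 is an isometry on $S$, (3) for an arbitrary finite $S\subseteq\mathbb R^n$, some unit-distance graph of girth greater than $g$ forces all algebraic distances in $S$ in the same sense.

By the Beckman–Quarles theorem [3], a map of $\mathbb R^n$ to itself ($n\ge2$) that preserves distance 1 is an isometry. Tyszka [13] showed that each algebraic distance is already forced by a finite set. He first forces distances to within $\varepsilon$, and then uses a rigid graph of Maehara [6], [8] to turn approximation into equality. His sets are built from regular simplices.

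Without short cycles, even rigidity is hard to obtain. Maehara [7] found a rigid bipartite unit-distance graph in the plane, and Maehara and Chinen [9] found an infinitesimally rigid one without triangles. Solymosi and White [11] gave infinitesimally rigid bipartite examples in all dimensions and, by computer search, planar examples of girth up to 12. Their Problem 1 asks for infinitesimally rigid examples of arbitrarily large girth. Theorem 1 solves this problem in every dimension, and its proof carries out both steps of Tyszka's argument at any prescribed girth.

As in [11] and [13], a *unit-distance graph* has distinct points of $\mathbb R^n$ as vertices and edges of length 1, but two vertices at distance 1 need not be adjacent. Graphs are finite unless stated otherwise. A *realization* is a map from the vertices to $\mathbb R^n$, not necessarily injective, under which all edges have length 1. A *motion* is a vector field $\phi$ on the vertices such that $(\phi(x)-\phi(y))\cdot(x-y)=0$ for all edges $xy$. A field is *trivial* if it has the form $x\mapsto\Omega x+b$ with $\Omega$ skew-symmetric. A graph is *infinitesimally rigid* if all its motions are trivial. Throughout, $n\ge2$ and $g\ge3$ are fixed integers.

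**Theorem 1.** *Let $S\subseteq\mathbb R^n$ be a finite set in which all distances are algebraic. There is an infinitesimally rigid unit-distance graph of girth greater than $g$ whose vertex set contains $S$ and each of whose realizations is an isometry on $S$.*

*Proof.* Call a graph *thin over* a set $A$ of its vertices if it has no cycle of length at most $g$ and no path of length at most $g$ between distinct points of $A$. We shall glue graphs by the following rule.

$(*)$ *If $G$ is thin over $A$, $G'$ is thin over $A'$, and all common vertices of $G$ and $G'$ lie in $A'$, then $G\cup G'$ is thin over $A$.*

Indeed, consider a cycle using edges of both graphs, or a path between vertices of $G$ using an edge of $G'$. Either one contains a path of $G'$ between distinct points of $A'$.

The argument has four parts. The first two produce rigid graphs, the third forces distances approximately, and the fourth combines them.

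## 1. Integer points

**Lemma 1.** *Let $A\subseteq\mathbb Z^n$ and $Z\subseteq\mathbb R^n\setminus A$ be finite. There is a bipartite, infinitesimally rigid unit-distance graph that is thin over $A$ and has no vertex in $Z$.*

*Proof.* We work in a lattice with many unit vectors, a bounded number of which already make it rigid. Random edges tie the cross-sections of a long strip to one another, and a few widely spaced edges then remove the remaining motions. The use of such lattices, the rhombus identity in (a) and the passage to coordinate planes come from [11]. For $n=2$, step (b) is a case of a conjecture from [11] proved by Beluhov [4]; we include a short argument.

(a) *The lattice.* Put $\kappa=2+\mathrm i$ and $\rho=\kappa/\bar\kappa=(3+4\mathrm i)/5$. The Gaussian primes $\kappa$ and $\bar\kappa$ are not associates, so $\rho$ is not a root of unity. Fix a large integer $k$. Its size is specified in (c) and depends only on $n,g,|A|,|Z|$.

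The $8k$ numbers $\mathrm i^a\rho^j$ with $0\le a\le3$ and $1\le|j|\le k$ are distinct unit vectors in $5^{-k}\mathbb Z[\mathrm i]$. Each open quadrant contains $2k$ of them. Place them in every coordinate plane of $\mathbb R^n$ and call the resulting set $U$. Let $U_0\subseteq U$ consist of the vectors with $|j|=k$. Then
$$U\subseteq\Lambda:=5^{-k}\mathbb Z^n,\qquad |U|\le4n^2k,\qquad |U_0|\le4n^2 .$$
For $u\in U$ the integer vector $5^ku$ has odd squared length, hence odd coordinate sum. So every graph on $\Lambda$ with edge vectors in $U$ is bipartite.

Let $E$ be the infinite graph on $\Lambda$ joining $x$ and $y$ whenever $x-y\in U_0$. We claim that every motion $\phi$ of $E$ is trivial. Write $\Delta_u\phi(x)=\phi(x+u)-\phi(x)$, so that $u\cdot\Delta_u\phi=0$ for $u\in U_0$.

Suppose first that $n=2$, and rescale by $5^k$. Then $\Lambda=\mathbb Z[\mathrm i]$, and $U_0$ consists of the associates of $\kappa^{2k}$ and $\bar\kappa^{2k}$. If $u,v\in U_0$ and $v\ne\pm u$, then $\Delta_u\Delta_v\phi$ is orthogonal to both $u$ and $v$, so it vanishes. Hence $\Delta_u\phi$ is invariant under the group generated by $U_0\setminus\{\pm u\}$.

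This group is all of $\mathbb Z[\mathrm i]$. For if, say, $u$ is an associate of $\kappa^{2k}$, the group contains the ideal $(\bar\kappa^{2k})$ and the element $\mathrm iu$, which is a unit of $\mathbb Z[\mathrm i]/(\bar\kappa^{2k})\cong\mathbb Z/5^{2k}\mathbb Z$. Thus every $\Delta_u\phi$ is constant and $\phi$ is affine. Its linear part $\Omega$ satisfies $u\cdot\Omega u=0$ in four directions, so it is skew-symmetric.

For general $n$, write $\Delta_j$ for the difference along $5^{-k}e_j$. The planar case, applied to all lattice planes parallel to coordinate planes, gives $\Delta_j\phi_l=-\Delta_l\phi_j$ for all $j,l$. Therefore $\Delta_m\Delta_j\phi_l$ is symmetric in $m,j$ and antisymmetric in $j,l$, which forces it to vanish. So $\phi$ is affine with skew-symmetric linear part, as claimed.

(b) *A rigid cube.* Put $Q_r=\Lambda\cap[-r,r]^n$. We show that the subgraph of $E$ induced on $Q_r$ is infinitesimally rigid for all large $r$.

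In each coordinate plane, $U_0$ consists of $(\pm\alpha,\pm\beta)$ and $(\pm\beta,\pm\alpha)$ for some $0<\alpha<\beta<1$. Let $r_0=1/\alpha$. For $x,y\in Q_{r_0}$, the linear form $\phi\mapsto(\phi(x)-\phi(y))\cdot(x-y)$ vanishes whenever the corresponding forms of all edges of $E$ vanish. By linear duality it is a finite linear combination of those forms. Hence, for large $r$, every motion of $Q_r$ preserves all distances in $Q_{r_0}$ to first order, and so is trivial on $Q_{r_0}$. After subtracting a trivial field we may assume that it vanishes there.

Let $x\in Q_r\setminus Q_{r_0}$, and choose $j$ with $|x_j|>r_0$. For each $l\ne j$, move $x_j$ and $x_l$ in the direction of $0$ by $\alpha$ and $\beta$, in either order. If $x_l=0$, use either sign. This gives neighbours $x+u\in Q_r$ with
$$|x+u|^2\le|x|^2+1-2\alpha|x_j|<|x|^2,$$
and the vectors $u$ so obtained span $\mathbb R^n$. By induction on $|x|$, the motion vanishes on $Q_r$.

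(c) *A strip without short cycles.* Fix an integer $r\ge r_0$ for which (b) holds and $A\cup Z\subseteq[-r,r]^n$. Put
$$D=n|Q_r|,\qquad C_j=Q_r+j(2r+g+1)e_1\quad(0\le j\le D),\qquad L=D(2r+g+1)+r,$$
$$X=\bigl(\Lambda\cap([-r,L]\times[-r,r]^{n-1})\bigr)\setminus Z .$$
The cubes $C_j$ are at mutual distances greater than $g$. We have $A\subseteq X\cap C_0$, and $C_j\subseteq X$ for $j\ge1$.

Each $x\in X$ with $x_1\le L-1$ receives $n$ *forward lists*, as follows. For $2\le j\le n$, take the $2k$ vectors $u\in U$ in the plane of $e_1,e_j$ such that $u_1>0$, with $u_j<0$ if $x_j>0$ and $u_j>0$ otherwise. Split the vectors for $j=2$ into two lists of size $k$, and let each $j\ge3$ give one list. Discard all $u$ with $x+u\in Z$.

If $k\ge2|Z|$, every list keeps at least $k/2$ vectors, and all of them lead from $x$ into $X$. Any choice of one vector from each of the $n$ lists is a basis of $\mathbb R^n$. In the same way, using $u_1<0$, each $x\in X$ with $x_1\ge-r+1$ receives $n$ *backward lists*.

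From every list of every $x$, choose a vector $u$ uniformly and independently, and join $x$ to $x+u$. Call the resulting graph $B$, and put $F=\{0\}\cup U_0\cup(A-A)$. A *trail* is a walk with distinct edges. We claim that with positive probability:

(T) *$B$ has no trail $v_0v_1\dots v_\ell$ with $1\le\ell\le g$ and $v_\ell-v_0\in F$.*

Take such a trail in $X$ with steps in $U$, and assign to its edges distinct lists, each belonging to an end of its edge. Consider the event that all these lists select their assigned edges. It has probability at most $(2/k)^\ell$, and (T) holds if none of these events occurs.

At most $(\ell+1)|F||U|^{\ell-1}$ of the trails of length $\ell$ pass through a given vertex, and each has at most $(4n)^\ell$ assignments. The events involving a given list therefore have total probability at most
$$\sum_{\ell=1}^g(\ell+1)|F|(4n^2k)^{\ell-1}(4n)^\ell(2/k)^\ell\le \frac{c}{k},$$
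where $c$ depends only on $n,g,|A|$. Choose $k\ge\max(4gc,2|Z|)$.

The Lovász local lemma ([1], Lemma 5.1.1, with weights equal to twice the probabilities) says the following. Suppose that, for each event, the events sharing a random choice with it have total probability at most $1/4$. Then with positive probability no event occurs. Each of our events involves at most $g$ lists, so the lemma applies. Fix a graph $B$ satisfying (T).

(d) *The remaining motions.* A motion of $B$ that vanishes on $X\cap C_j$ for some $j$ vanishes everywhere. To see this, treat the vertices to the right of $C_j$ in order of increasing first coordinate. Each is joined, in $n$ independent directions, to vertices where the motion is already known to vanish, so the motion vanishes there too. The forward lists handle the vertices to the left of $C_j$. Taking $j=0$, we see that the motions of $B$ form a space of dimension at most $D$.

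For $j=1,\dots,D$ in turn, do the following. If the current graph has a nontrivial motion $\phi$, then $\phi$ is nontrivial on $C_j$ by the preceding paragraph. By (b), $\phi$ violates the constraint of some edge of $E$ inside $C_j$. Add this edge. Each addition lowers the dimension of the space of motions, so the final graph is infinitesimally rigid.

A cycle of length at most $g$ meets at most one cube $C_j$, so it contains at most one added edge. Property (T) excludes it, whether it contains one or none. A path of length at most $g$ starting in $A$ cannot reach any $C_j$ with $j\ge1$. It therefore lies in $B$, and by (T) it cannot end at another point of $A$. This proves Lemma 1. ∎

## 2. Algebraic points

**Lemma 2.** *If $S\subseteq\mathbb R^n$ is a finite set of points with algebraic coordinates, then some infinitesimally rigid unit-distance graph is thin over $S$.*

*Proof.* A *grid* is an isometric image of $\mathbb Z^n$. Consider a finite family of grids, and assign a trivial field to each member so that any two of the fields agree on the intersection of their grids. Call the family *stiff* if this is possible only when all the fields are equal.

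Isometries preserve stiffness, and the union of two stiff families with a common member is stiff. Hence the isometries $T$ for which $\mathbb Z^n$ and $T\mathbb Z^n$ lie in a common stiff family form a group $\mathcal G$. It contains all symmetries of $\mathbb Z^n$.

Write $\mathbb R^n=\mathbb C\times\mathbb R^{n-2}$, and let $z$ be a non-real algebraic number with $|z|=1$. We show that $\mathcal G$ contains the rotation $(x,y)\mapsto(zx,y)$.

For an integer $c\ge2$ put $\mu_c(x)=(x+c)/(1+cx)$. This function maps the unit circle to itself and satisfies
$$x+c-\mu_c(x)-c\,x\mu_c(x)=0. \tag{1}$$
Equation (1) describes the contraparallelogram used by Kempe [5].

Let $P$ be the minimal polynomial of $z$ over $\mathbb Q$, and let $m$ be its degree. Since $z^2\ne1$, the map $c\mapsto\mu_c(z)$ is injective. So we can choose distinct $c_1,\dots,c_m$ one at a time in such a way that, with $w_j=\mu_{c_j}(z)$, the unit vectors in
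$$\mathcal D=\{1,\ z,\ w_1,\dots,w_m,\ zw_1,\dots,zw_m\}$$
are pairwise non-parallel. By partial fractions, there are integers $a_0,\dots,a_m$ and $N\neq0$ with
$$a_0+\sum_{j=1}^m a_j\mu_{c_j}(x)=\frac{N\,P(x)}{\prod_{j=1}^m(1+c_jx)}. \tag{2}$$

Fix an integer $M$ larger than all $|a_j|$ and $c_j$. Let $\Pi$ be the set of sums $\sum_{u\in\mathcal D}k_uu$ with integers $|k_u|\le M$. Consider the family of grids
$$\Gamma(p,u)=(p+u\mathbb Z[\mathrm i])\times\mathbb Z^{n-2},\qquad p\in\Pi,\ u\in\mathcal D .$$
It contains $\Gamma(0,1)=\mathbb Z^n$ and its rotated copy $\Gamma(0,z)$. We prove that it is stiff.

Take an assignment of fields as above, normalized so that the field of $\Gamma(0,1)$ is zero. We have $\Gamma(p\pm u,u)=\Gamma(p,u)$. Also, $\Gamma(p,u)$ and $\Gamma(p,v)$ share $\{p\}\times\mathbb Z^{n-2}$, so their fields differ by $(x,y)\mapsto(\mathrm i\omega(x-p),0)$ for some real $\omega$.

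It follows that the field of $\Gamma(p,u)$ has the form
$$(x,y)\mapsto\bigl(\phi(p)+\mathrm i\,\omega(p,u)(x-p),\,0\bigr),$$
where $\omega(p,u)$ is real and $\phi(p)$ does not depend on $u$. For $p,p+u\in\Pi$ we get
$$\phi(p+u)-\phi(p)=\mathrm i\,\omega(p,u)u,\qquad\omega(p+u,u)=\omega(p,u).$$
Going around a rhombus $p,\,p+u,\,p+u+v,\,p+v$ in $\Pi$ with $u\ne v$ gives
$$\bigl(\omega(p,u)-\omega(p+v,u)\bigr)u=\bigl(\omega(p,v)-\omega(p+u,v)\bigr)v .$$
Both sides vanish, since $u$ and $v$ are not parallel. Thus $\omega(p,u)=\omega_u$ is independent of $p$, and $\phi(\sum k_uu)=\mathrm i\sum k_u\omega_uu$ on $\Pi$. In particular, every relation $\sum k_uu=0$ with $|k_u|\le M$ implies $\sum k_u\omega_uu=0$. Moreover $\omega_1=0$.

Apply this to (1) at $x=z$:
$$\omega_zz=\omega_{w_j}w_j+c_j\omega_{zw_j}zw_j .$$
On the other hand, differentiating (1) along the unit circle gives
$$z=\theta_jw_j+c_j(1+\theta_j)zw_j,\qquad\text{where }\theta_j=z\mu_{c_j}'(z)/w_j\text{ is real.}$$
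Since $w_j$ and $zw_j$ are independent over $\mathbb R$, we obtain $\omega_{w_j}=\theta_j\omega_z$ and $\omega_{zw_j}=(1+\theta_j)\omega_z$.

Now (2) gives the relation $a_0+\sum a_jw_j=0$, and hence
$$0=\sum_j a_j\omega_{w_j}w_j=\omega_z\,z\sum_j a_j\mu_{c_j}'(z)=\omega_z\,\frac{NzP'(z)}{\prod_j(1+c_jz)} .$$
As $P'(z)\ne0$, we get $\omega_z=0$. Then all $\omega_u$ vanish, and so do all the fields. The family is stiff.

Conjugating the translation by $e_1$ with this rotation shows that $\mathcal G$ contains the translation by $(z,0)$. Every real algebraic number in $(-2,2)$ has the form $z+\bar z$ for such a $z$. Taking sums and permuting coordinates, we find that $\mathcal G$ contains all translations by vectors with algebraic coordinates. Consequently there is a stiff family $\mathcal F$ whose union contains $S$.

Choose a finite set $J\supseteq S$ in this union such that, for all $\Gamma,\Gamma'\in\mathcal F$, the sets $J\cap\Gamma\cap\Gamma'$ and $\Gamma\cap\Gamma'$ have the same affine hull. Start with the edgeless graph on $J$. For each $\Gamma\in\mathcal F$ in turn, use Lemma 1, in coordinates adapted to $\Gamma$, to add an infinitesimally rigid graph $G_\Gamma$ that is thin over $J\cap\Gamma$ and avoids all other vertices used so far.

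By $(*)$, the union is thin over $J$. Any motion of the union coincides on each $G_\Gamma$ with a trivial field. Two of these fields agree on $J\cap\Gamma\cap\Gamma'$, hence on $\Gamma\cap\Gamma'$. By stiffness they are all equal. ∎

## 3. Approximate distances

The next lemma uses the random sparsification familiar from results on homomorphisms of sparse graphs, see [10]. The closest geometric result is due to Tomon [12, Theorem 1.3]: every chromatic number attained by a unit-distance graph in $\mathbb R^n$ is attained at arbitrarily large girth. We need homomorphisms in place of colourings, and control of where the vertices lie.

**Lemma 3.** *Let $Y,Z\subseteq\mathbb R^n$ be finite with $|Y|\ge2$, let $\eta>0$, and let $H$ be a nonempty finite graph. There is a unit-distance graph $G$ of girth greater than $g$, with no vertex in $Z$, whose vertices are divided into classes $V_y$ $(y\in Y)$ so that:*

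(i) *every point of $V_y$ is at distance less than $\eta$ from $y$;*

(ii) *for every homomorphism $\chi:G\to H$ there are vertices $v_y\in V_y$ such that $\chi(v_y)$ and $\chi(v_{y'})$ are adjacent whenever $|y-y'|=1$.*

*Proof.* Assume that the centroid of $Y$ is $0$, and put $s=|Y|$. Take a large integer $m$ and let $t=ms+1$. Let $V_y$ consist of the words in $Y^t$ in which the letter $y$ occurs $m+1$ times and every other letter occurs $m$ times. These classes have a common size $M$.

A *line* is obtained from a word in $V_y$ by choosing a position occupied by $y$ and letting the letter there run through $Y$. There are $M(m+1)$ lines. Each meets every class once, and two words lie on at most one common line. On each line, join the words in $V_y$ and $V_{y'}$ whenever $|y-y'|=1$.

Place the word $w$ at $\sum_{j=1}^tR_jw_j$, where $R_1,\dots,R_t$ are rotations. All edges then have length 1. If all $R_j$ are the identity, every word of $V_y$ is placed at $y$. The tuples of rotations for which two given words collide form a closed set with empty interior. So suitable rotations near the identity give distinct points satisfying (i). A small translation then avoids $Z$.

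Put $K=8(1+s\ln|V(H)|)$, and keep each edge independently with probability $K/(m+1)$. Call a map $\chi$ from the words to $V(H)$ *bad* if every line has an edge that $\chi$ does not send to an edge of $H$.

For a bad $\chi$, select one such edge on each line. The number of selected edges that are kept is binomial with mean $KM$. By the Chernoff bound, it is at most $KM/2$ with probability at most $e^{-KM/8}$. There are $|V(H)|^{sM}$ maps in all. So, with probability at least $1-e^{-M}$, every bad map fails on more than $KM/2>M$ kept edges.

Along a cycle of length $\ell$, each position that changes does so at least twice. Hence at most $\ell/2$ positions change, and there are at most $sM\,t^{\ell/2}(\ell s)^\ell$ such cycles. The expected number of kept cycles of length at most $g$ is therefore $O(Mm^{-3/2})$.

For large $m$, some outcome has at most $M$ such cycles and also has the property in the previous step. Delete one edge from each of these cycles. No bad map is a homomorphism of the remaining graph, and this is (ii). ∎

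We shall also use flexible paths. *If $h\ge3$ is an integer and $0<|a-b|<h$, then $a$ and $b$ can be joined by a path of $h$ unit edges whose inner vertices avoid any given finite set.*

To see this, put $a_0=a$ and choose $a_1,\dots,a_{h-2}$ successively. The conditions $|a_j-a_{j-1}|=1$ and $0<|a_j-b|<h-j$ define a nonempty open subset of a sphere. In it, choose $a_j$ different from all points used or forbidden so far, and not at distance 1 from any of them except $a_{j-1}$. Finally, at least two points are at distance 1 from both $a_{h-2}$ and $b$. Take one other than $a_{h-3}$.

**Lemma 4.** *Let $X\subseteq\mathbb R^n$ be finite and nonempty, and let $\varepsilon>0$. There is a unit-distance graph, thin over $X$, each of whose realizations changes every distance in $X$ by at most $\varepsilon$.*

*Proof.* We use the Lemma of [13]: for $a,b\in\mathbb R^n$ and $\delta>0$, there is a finite set containing $a$ and $b$ such that every map from it to $\mathbb R^n$ preserving all unit distances changes $|a-b|$ by at most $\delta$.

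Put $h=g+1$ and take $0<\eta<1$. Give each $x\in X$ two *anchors* $x^\pm=x\pm(h-\eta)e_1$. By the quoted lemma, there is a finite set $Y$ containing the anchors such that every map on $Y$ preserving unit distances changes the distances between anchors by at most $\eta/2$.

Fix $x_0\in X$ and an integer $h'>g$ with $h'\ge1+|y-x_0|$ for all $y\in Y$. Let $\mathbb B$ be the closed ball of radius $h'$ about $0$. By compactness, there is $0<\gamma<\min(\eta,1/2)$ with the following property: if $\psi:Y\to\mathbb B$ changes all unit distances by at most $2\gamma$, then it changes the distances between anchors by at most $\eta$.

Let $H$ be a finite $\gamma$-net in $\mathbb B$, with two points adjacent when their distance differs from 1 by at most $2\gamma$. Take $G$ from Lemma 3 with $Z=X$, and add the following paths, with new and distinct inner vertices:

- a path of length $h$ from each $x\in X$ to each vertex of $V_{x^+}\cup V_{x^-}$;
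- a path of length $h'$ from $x_0$ to each vertex of $G$.

These paths exist by (i). All are longer than $g$, so the resulting graph is thin over $X$.

Let $f$ be a realization, translated so that $f(x_0)=0$. Then $f$ maps $G$ into $\mathbb B$, and rounding to a nearest point of the net gives a homomorphism $\chi:G\to H$. With $v_y$ as in (ii), put $\psi(y)=\chi(v_y)$. By the choice of $\gamma$, the map $\psi$ changes the distances between anchors by at most $\eta$. Together with the paths of length $h$, this gives
$$|\psi(x^+)-\psi(x^-)|\ge2h-3\eta,\qquad |f(x)-\psi(x^\pm)|\le h+\eta .$$
Let $m_x$ be the midpoint of $\psi(x^+)$ and $\psi(x^-)$. The parallelogram law yields
$$|f(x)-m_x|^2\le(h+\eta)^2-(h-\tfrac32\eta)^2\le5h\eta .$$
For any four points $a,b,c,d$,
$$|a+b-c-d|^2=|a-c|^2+|a-d|^2+|b-c|^2+|b-d|^2-|a-b|^2-|c-d|^2 .$$
Apply this identity to the anchors of $x,y\in X$ and to their images under $\psi$. It gives $|m_x-m_y|^2=|x-y|^2+O(\eta)$, with a constant depending only on $X$ and $g$. Hence a sufficiently small $\eta$ works for all $f$. ∎

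## 4. Exact distances

We now follow the idea of Tyszka [13]. A set with algebraic distances is congruent to one with algebraic coordinates, so assume that $S$ has algebraic coordinates. By Lemma 2, there is an infinitesimally rigid graph $G_1$ that is thin over $S$. Let $X$ be its vertex set.

Infinitesimal rigidity implies rigidity [2]: every realization of $G_1$ close enough to the identity is an isometry on $X$. It follows that, for some $\varepsilon>0$, every realization of $G_1$ changing all distances in $X$ by at most $\varepsilon$ is an isometry. Otherwise there would be non-isometric realizations whose distances converge to those of $X$. After composition with suitable isometries, a subsequence would converge to the identity, contradicting rigidity.

Let $G_2$ be the union of $G_1$ and the graph given by Lemma 4 for $X$ and $\varepsilon$. By $(*)$, it is thin over $S$. Every realization of $G_2$ is an isometry on $X$, and in particular on $S$.

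The injective realizations of $G_2$ fixing $S$ pointwise are the solutions of a finite system of polynomial equations and inequations with real algebraic coefficients. This system has a real solution, so by Tarski's transfer principle it has a real algebraic one. Moving the vertices to these positions changes neither the abstract graph nor $S$. We have thus shown:

$(**)$ *If $S$ has algebraic coordinates, there is a unit-distance graph $G_2$ with algebraic coordinates, thin over $S$, each of whose realizations is an isometry on $S$.*

Finally, apply Lemma 2 to the vertex set of this $G_2$, obtaining a graph $G_3$. By $(*)$, the graph $G_2\cup G_3$ is thin over $S$. It has the same vertices as $G_3$, so it is infinitesimally rigid. It contains $G_2$, so each of its realizations is an isometry on $S$. Theorem 1 is proved. ∎

**Remark 1.** The hypothesis on $S$ is necessary for each of the two conclusions separately. All distances in a rigid unit-distance graph are algebraic [6], [8], and so is every distance forced by a finite graph [13, Remark 2].

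**Remark 2.** Lemma 1 alone solves Problem 1 of [11], and does so with bipartite graphs. Bipartiteness cannot be required in Theorem 1. A bipartite graph can be folded onto a single edge, so it forces no positive distance other than 1.

**Theorem 2.** *Let $S\subseteq\mathbb R^n$ be any finite set. There is a unit-distance graph of girth greater than $g$ whose vertex set contains $S$ and each of whose realizations preserves all algebraic distances in $S$.*

*Proof.* Start with the edgeless graph on $S$, and treat the pairs $x,y\in S$ at algebraic distance one at a time. Choose Cartesian coordinates in which $x$ and $y$ are algebraic. Let $A$ consist of all vertices built so far that are algebraic in these coordinates. The graph supplied by $(**)$ for $A$ forces $|x-y|$, and it meets the current graph only in $A$. Add it. By $(*)$, the girth remains greater than $g$. ∎

**Corollary 1.** *If $x_1,\dots,x_m\in\mathbb R^n$ lie in an affine hyperplane, then some unit-distance graph of girth greater than $g$ contains them and keeps them in an affine hyperplane under every realization. In the same sense, any equality $|x_1-x_2|=|x_3-x_4|$ is forced by a unit-distance graph of girth greater than $g$.*

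*Proof.* By Theorems 3 and 4 of [13], in each case there is a finite set containing the given points on which every map preserving all unit distances has the stated property. Apply Theorem 2 to that set. ∎

**Corollary 2.** *Every unit-distance graph of girth greater than $g$ in which all distances are algebraic is a subgraph of an infinitesimally rigid unit-distance graph of girth greater than $g$.*

*Proof.* Choose coordinates in which the vertices are algebraic, apply Lemma 2 to the vertex set, and use $(*)$. ∎

The graphs of Lemma 1, like the examples of large girth in [11], use only some of the unit distances among their vertices. Our proof does not give the following stronger statement.

**Conjecture.** If the graph of all unit distances in $S$ has girth greater than $g$, then the graph in Theorem 1 can be chosen so that any two of its vertices at distance 1 are adjacent.

## References

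1. N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed., Wiley, Hoboken, 2016.
2. L. Asimow and B. Roth, The rigidity of graphs, II, *J. Math. Anal. Appl.* 68 (1979), 171–190.
3. F. S. Beckman and D. A. Quarles Jr., On isometries of Euclidean spaces, *Proc. Amer. Math. Soc.* 4 (1953), 810–815.
4. N. Beluhov, The flexibility and rigidity of leaper frameworks, arXiv preprint.
5. A. B. Kempe, On a general method of describing plane curves of the $n$th degree by linkwork, *Proc. London Math. Soc.* 7 (1876), 213–216.
6. H. Maehara, Distances in a rigid unit-distance graph in the plane, *Discrete Appl. Math.* 31 (1991), 193–200.
7. H. Maehara, A rigid unit-bar-framework without triangle, *Math. Japon.* 36 (1991), 681–683.
8. H. Maehara, Extending a flexible unit-bar framework to a rigid one, *Discrete Math.* 108 (1992), 167–174.
9. H. Maehara and K. Chinen, An infinitesimally rigid unit-bar-framework in the plane which contains no triangle, *Ryukyu Math. J.* 8 (1995), 37–41.
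10. J. Nešetřil and X. Zhu, On sparse graphs with given colorings and homomorphisms, *J. Combin. Theory Ser. B* 90 (2004), 161–172.
11. J. Solymosi and E. White, On rigidity of unit-bar frameworks, *Graphs Combin.* 35 (2019); arXiv:1808.04005.
12. I. Tomon, Geometric triangle-free graphs of large chromatic number, arXiv:2610.03517 (2026).
13. A. Tyszka, Discrete versions of the Beckman–Quarles theorem, *Aequationes Math.* 59 (2000), 124–133; arXiv:math/9904047.
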